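# THE OPTIMAL RATE OF APPROXIMATION FOR THE DIMENSION OF SKEW SHIFTED YOUNG DIAGRAMS, AND FOR PROJECTIVE CHARACTERS OF SYMMETRIC GROUPS

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $\mu$ and $\lambda$ be strict partitions of $k$ and $n$, and let $g_{\lambda/\mu}$ be the number of standard tableaux of skew shifted shape $\lambda/\mu$. V. N. Ivanov [1] proved that $g_{\lambda/\mu}/g_\lambda=P^*_\mu(\lambda)/(n\downharpoonright k)$, where $P^*_\mu$ is a factorial Schur $P$-function and $(n\downharpoonright k)=n(n-1)\cdots(n-k+1)$. For *fixed* $\mu$ this gives $g_{\lambda/\mu}/g_\lambda=P_\mu(\lambda/n)+O(1/n)$. From this he derived M. L. Nazarov's description [2] of the projective characters of $S(\infty)$.

In §1 we make the approximation uniform in both diagrams. For all $k\le n$ and all $\lambda$, with an absolute constant $C$,
$$\sum_{|\mu|=k} g_\mu\left|\frac{g_{\lambda/\mu}}{g_\lambda}-P_\mu\Big(\frac\lambda n\Big)\right|\le C\,\frac kn\,\min\big(l(\lambda),\sqrt k\big).\tag{0.1}$$

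In §2 we deduce that every normalized irreducible spin character of $\widetilde S(n)$ is close in norm to an explicit character of $\widetilde S(\infty)$ on the whole subgroup $\widetilde S(k)$, provided $k=o(n^{2/3})$. We also prove that the rate $k^{3/2}/n$ is optimal for all $3\le k\le n$, even if one may approximate by an arbitrary spin character of $\widetilde S(\infty)$. The factor $l(\lambda)$ is shown to be optimal only for the approximation (0.1) itself, in a limiting regime. We do not try to obtain a good value of $C$.

Work on shifted diagrams after [1] includes other exact formulas [4], [5] and limit shapes [6]. We know of no earlier estimate that is uniform in $k$. For ordinary diagrams, the analogue of Ivanov's formula is in [7]. For square or balanced ordinary diagrams, the skew dimension is compared with the Plancherel measure in [8], [9], [10]. The sharpest of these results, that of [10], holds up to a factor $\exp O(k^{3/2}n^{-1/2})$.

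Inequality (0.1) is a finite de Finetti theorem. The classical one [11] has the dimension-free rate $k^2/n$. For ordinary diagrams with $l$ rows, the quantum de Finetti theorems [12], [13] give the rate $kl/n$ for a suitable mixture of characters. We do not treat ordinary diagrams here.

Several tools are borrowed. The operators $U_1$ and $D$ below are Kerov's operators, and identities like (1.5) are standard; for the Schur graph see Petrov [14]. Proposition 1.3 uses the method of Bakry and Émery [15]. We also use an identity of Greene [16] and a correlation inequality of Fishburn type [17], which was applied to skew dimensions in [10]. Proposition 2.2 is the shifted analogue of a theorem of Bufetov and Gorin [18].

## §1. Uniform estimate for the dimension of a skew shifted Young diagram

All partitions are strict and are identified with their shifted diagrams. They form the set $DP=\bigcup DP_n$. The letter $C$ denotes absolute constants, which may change from line to line. For a signed measure $\pi$, we write $\|\pi\|$ for its $\ell^1$-norm and $\pi f$ for the integral of $f$. Put
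$$h(x)=\prod_{i<j}\frac{x_i-x_j}{x_i+x_j},\qquad F_{\lambda/\mu}=\frac{g_{\lambda/\mu}}{(|\lambda|-|\mu|)!},\qquad F_\lambda=F_{\lambda/\varnothing}=\frac{h(\lambda)}{\prod\lambda_i!}.$$
The last equality is Schur's formula [3, ch. III, §8].

If $l(\mu)=m\le N$, then $P^*_\mu$ is defined by
$$h(x)P^*_\mu(x_1,\dots,x_N)=\frac1{(N-m)!}\operatorname{Alt}\Big[\prod_{i\le m}(x_i\downharpoonright\mu_i)\cdot h(x_{m+1},\dots,x_N)\Big],\tag{1.1}$$
where Alt is the alternating sum over permutations of the variables. For $N<m$ it is zero. Ordinary powers in (1.1) give $P_\mu$. Both polynomials are stable under adding zero variables. Formula (1.1) makes sense for any sequence $\mu$ of positive integers, and it is skew-symmetric in $\mu$. Theorems 1.5 and 1.6 of [1] state that
$$P^*_\mu(\lambda)=F_{\lambda/\mu}/F_\lambda,\tag{1.2}$$
where both sides vanish unless $\mu\subset\lambda$.

Let $S(m,j)$ be the Stirling numbers of the second kind, so that $x^m=\sum_j S(m,j)(x\downharpoonright j)$. Then (1.1) gives (cf. [4])
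$$P_\mu=\sum_{l(\kappa)=l(\mu)}\det[S(\mu_i,\kappa_j)]\,P^*_\kappa .\tag{1.3}$$
All minors of the Stirling matrix are nonnegative [19]. In particular, $0\le P^*_\mu(\lambda)\le P_\mu(\lambda)$.

We need the following case of the inequalities in [17]:
$$F_{\eta/\nu}/F_{\eta/\mu}\le F_{\lambda/\nu}/F_{\lambda/\mu}\qquad(\mu\subset\nu\subset\eta\subset\lambda).\tag{1.4}$$
Here is a proof. It suffices to treat the case where $\nu/\mu$ is one square. The number $F_{\lambda/\mu}$ is the volume of the polytope of order-preserving maps $\lambda/\mu\to[0,1]$. For a uniformly random such map, the value on $\nu/\mu$ is at most $s$ with probability $sF_{\lambda/\nu}/F_{\lambda/\mu}+o(s)$. The restriction of the map to $\eta/\mu$ has a decreasing density with respect to the uniform law. So (1.4) follows from the FKG inequality.

Taking $\mu=\varnothing$ in (1.4), we see that $P^*_\nu(\lambda)$ increases with $\lambda$.

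We write $\mu\nearrow\nu$ if $\nu$ is obtained from $\mu$ by adding one square. Probability measures $\mathcal M_k$ on the sets $DP_k$ are *coherent* if $\mathcal M_k(\mu)=\sum_{\nu:\,\mu\nearrow\nu}\mathcal M_{k+1}(\nu)g_\mu/g_\nu$. For $\lambda\in DP_n$ we compare
$$R^\lambda_k(\mu)=g_\mu\,g_{\lambda/\mu}/g_\lambda\quad(k\le n)\qquad\text{and}\qquad M^\lambda_k(\mu)=g_\mu P_\mu(\lambda/n).$$
Both families are coherent, the second by the Pieri rule. We shall connect them by a flow whose generator is a series in certain operators $W_r$. Most of the work goes into bounding these operators.

An *edge* is a pair $e=(\mu,\nu)$ with $\mu\nearrow\nu$. Let $c=c(e)$ be the content $j-i$ of the added square $(i,j)$. Thus a part $c$ becomes $c+1$, and $c=0$ means that a new row appears. Put
$$a=c(c+1),\qquad d=\frac{F_\mu}{F_\nu}=(c+1)\frac{h(\mu)}{h(\nu)},\qquad u=c\,\frac{h(\nu)}{h(\mu)}=\frac ad .$$
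For consecutive edges $e=(\kappa,\mu)$ and $e'=(\mu,\nu)$, unprimed letters refer to $e$ and primed letters to $e'$. We always have $c\ne c'$ and $a'-a=(c'-c)(c+c'+1)$. Terms with $u'=0$ are omitted from sums.

**Proposition 1.1.** *Let $1\le l(\mu)\le l$. Let $e$ run over the edges ending at $\mu$, and $e'$ over the edges starting at $\mu$. Then*

a) $\sum_e d=\sum_{e'}u'=|\mu|$;

b) $\sum_{e'}\dfrac{2u'}{a'-a}=1$ *for every $e$, and* $\sum_e\dfrac{2d}{a'-a}=1$ *for every $e'$ with $c'\ge1$;*

c) $\sum_{e'}u'/c'\le l$, $\ \sum_e d/(c+l)\le l$, *and* $u'\le c'^{\,2}$;

d) $\sum_{e'}\dfrac{2u'}{a+a'}\le\dfrac{2l}{c+l}$ *for every $e$.*

*Proof.* Let $\mathbf e_i$ be the coordinate vectors. Expansion into partial fractions gives
$$\prod_j\frac{v-x_j(x_j-r)}{v-x_j(x_j+r)}=1+\sum_i\frac{2r\,x_i\,h(x+r\mathbf e_i)/h(x)}{v-x_i(x_i+r)}.\tag{1.5}$$
Letting $v\to\infty$, we obtain
$$\sum_i x_i\,h(x+r\mathbf e_i)=h(x)\sum_i x_i.\tag{1.6}$$
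Put $x=\mu$. Then a) is (1.6) with $r=\mp1$. Statement b) is (1.5) with $r=1$, $v=a$, and with $r=-1$, $v=a'$.

The numbers $L_i^\pm=\prod_{j\ne i}\frac{x_i\pm1-x_j}{x_i-x_j}$ are nonnegative, and $\sum_iL_i^\pm=l(\mu)$ by Lagrange's identity. For the edges that change the $i$th part,
$$\frac{u'}{c'}\le L_i^+\le\prod_{b=1}^{c'-1}\frac{b+1}b=c',\qquad d\le x_iL_i^-\prod_{b=1}^{l-1}\frac{x_i+b}{x_i+b-1}=(c+l)L_i^-.$$
This proves c).

The sum in d) is at most $1$, by (1.5) with $r=1$ and $v=-a$. It is also at most $l/c$, by c) and the inequality $a+a'\ge2cc'$. This proves d). $\square$

We extend a function on $DP$ to vectors with distinct nonnegative integer coordinates by sorting the coordinates and dropping a zero. Define
$$U_rf(\lambda)=\sum_i\lambda_i\frac{h(\lambda+r\mathbf e_i)}{h(\lambda)}\big(f(\lambda+r\mathbf e_i)-f(\lambda)\big)\qquad(r\ge-1),$$
$$W_r=\sum_{j=0}^r(-1)^{r-j}\binom rj(U_j-U_{j-1})\qquad(r\ge0).$$
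Let $\Delta$ be the forward difference, and put $w_r\phi(x)=x\,(\Delta^{r+1}\phi)(x-1)$. By (1.6),
$$h\cdot W_rf=\sum_i w_r^{(i)}(hf),\tag{1.7}$$
where $w_r^{(i)}$ acts on the $i$th variable.

The operator $D=U_{-1}=-W_0$ generates the Markov chain that removes squares at the rates $d$. Put $T_t=\exp(-D\log t)$ for $0<t\le1$. By Proposition 1.1 a), the size under $T_t(\lambda,\cdot)$ is binomial. Hence
$$T_t(\lambda,\cdot)=\sum_k\binom nk t^k(1-t)^{n-k}R_k^\lambda,\qquad T_t(\lambda,\mu)=t^{|\mu|}(1-t)^{n-|\mu|}F_\mu P_\mu^*(\lambda).\tag{1.8}$$

The operator $U_1=W_1+W_0$ generates the chain that adds squares at the rates $u$. This chain preserves the length. The product of the rates $u$ along any of its paths from $\kappa$ to $\nu$ equals $\Phi_\nu/\Phi_\kappa$, where $\Phi_\mu=h(\mu)\prod(\mu_i-1)!$.

For a function $f$ on $DP$ and a function $g$ on edges, put
$$\nabla f(\mu,\nu)=f(\nu)-f(\mu),\qquad \omega g(e)=\sum_{e'}\frac{2u'}{a'-a}\,g(e'),$$
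$$\mathsf dg(\mu)=\sum_e d\,g(e),\qquad \mathsf ug(\mu)=\sum_{e'}u'g(e').$$
Proposition 1.1 b) says that $\omega1=1$ and $\mathsf d\omega=\mathsf u$.

**Proposition 1.2.** a) $DP^*_\mu=-|\mu|P^*_\mu$ *and* $W_rT_t=t^rT_tW_r$.

b) $W_r=\mathsf d(\omega-1)^r\nabla$.

*Proof.* a) We have $w_r(x\downharpoonright m)=(m\downharpoonright r+1)(x\downharpoonright m-r)$. Apply (1.7) to (1.1). The factor $h(x_{m+1},\dots,x_N)$ contributes nothing, by (1.6). Therefore
$$W_rP^*_\mu=\sum_i(\mu_i\downharpoonright r+1)\,P^*_{\mu-r\mathbf e_i}.$$
For $r=0$ this is the first claim, and it gives $T_tP^*_\mu=t^{|\mu|}P^*_\mu$. So the second claim holds on every $P^*_\mu$. At a given point, both of its sides involve finitely many values of the function. By (1.2), the functions $P^*_\mu$ span all functions on any finite set.

b) We use Greene's identity [16]. Attach a variable $y_{ij}$ to each square of an ordinary skew diagram with $r$ squares. For a standard tableau, let $y(m)$ be the variable of the square labelled $m$. Then the sum of $\prod_{m<r}(y(m+1)-y(m))^{-1}$ over all standard tableaux is zero if the diagram is disconnected. Otherwise it equals
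$$\frac{\prod(y_{i+1,j+1}-y_{ij})}{\prod(y_{i,j+1}-y_{ij})\prod(y_{i+1,j}-y_{ij})},$$
where the products run over all such pairs of squares in the diagram.

If $l(\nu)=l(\kappa)$, then $\nu/\kappa$ is an ordinary skew diagram. Give each square the value $y=a/2$. Give a path $e_1,\dots,e_r$ from $\kappa$ to $\nu$ the weight
$$u(e_1)\prod_{m<r}\frac{2u(e_{m+1})}{a(e_{m+1})-a(e_m)}.$$
The total weight of these paths is $\Phi_\nu/\Phi_\kappa$ times Greene's sum. It vanishes unless $\nu/\kappa$ is a border strip, that is, unless $\nu$ is obtained by sorting some $\kappa+r\mathbf e_i$. In that case, with $c=\kappa_i$,
$$\frac{\Phi_\nu}{\Phi_\kappa}=c(c+1)\cdots(c+r-1)\frac{h(\nu)}{h(\kappa)},$$
and Greene's sum is $\pm1/((c+1)\cdots(c+r-1))$. The sign is that of the sorting permutation. So the total weight is $\kappa_i\,h(\kappa+r\mathbf e_i)/h(\kappa)$.

Now write $f(\nu)-f(\kappa)=\sum_m\nabla f(e_m)$ and use $\omega1=1$. We get $U_r=\mathsf u(1+\omega+\dots+\omega^{r-1})\nabla$. Together with $D=-\mathsf d\nabla$, this gives $U_j-U_{j-1}=\mathsf d\omega^j\nabla$ for all $j\ge0$, and b) follows. $\square$

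For consecutive edges $e=(\kappa,\mu)$ and $e'=(\mu,\nu)$, put
$$\epsilon=\frac{2(a+a')}{(a'-a)^2}=1-\Big(1-\frac1{(c'-c)^2}\Big)\Big(1-\frac1{(c+c'+1)^2}\Big).$$
If the two squares are adjacent, then $\epsilon=1$. Otherwise there is exactly one more diagram $\tilde\mu$ with $\kappa\nearrow\tilde\mu\nearrow\nu$, and Schur's formula gives $F_\mu F_{\tilde\mu}=(1-\epsilon)F_\kappa F_\nu$. In other words, $d(\tilde\mu,\nu)=(1-\epsilon)d$. By Proposition 1.1 a), for a fixed edge $e'$,
$$\sum_e d\,\epsilon=d'-1,\qquad \sum_{\eta\nearrow\nu}d(\eta,\nu)f(\eta)=f(\mu)+\sum_e d\,\big[\epsilon f(\mu)+(1-\epsilon)f(\tilde\mu)\big].\tag{1.9}$$

From now on, $t_1=10^{-8}$.

**Proposition 1.3.** *Let $\lambda\in DP$ and $|f|\le1$. There is $t\in[t_1,10t_1]$ such that $\pi=T_t(\lambda,\cdot)$ and $\phi=T_{t_1/t}f$ satisfy*
$$\sum_{\kappa\nearrow\mu\nearrow\nu}\pi(\nu)\,d\,d'\,\epsilon\,\big(\nabla\phi(e')-\nabla\phi(e)\big)^2\le1.\tag{1.10}$$

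*Proof.* Define a Markov generator on edges by
$$\mathcal Eg(e')=\sum_e d\,\big[\epsilon\, g(e)+(1-\epsilon)\,g(\kappa,\tilde\mu)-g(e')\big].$$
By (1.9), $\nabla D=(\mathcal E-1)\nabla$. Also $D\mathsf d=\mathsf d(\mathcal E-1)$, since neither $dd'=F_\kappa/F_\nu$ nor $\epsilon$ changes when $\mu$ and $\tilde\mu$ are exchanged. Thus, for $g=\nabla\phi$ and $\Gamma=\mathsf d(g^2)$,
$$D\phi^2-2\phi D\phi=\Gamma,\qquad D\Gamma-2\,\mathsf d(g\,\nabla D\phi)=\Gamma+\mathsf d(\mathcal Eg^2-2g\,\mathcal Eg).$$
Moreover, $(\mathcal Eg^2-2g\,\mathcal Eg)(e')\ge\sum_ed\,\epsilon\,(g(e')-g(e))^2$.

Let $t$ vary in $[t_1,1]$. Put $I_0=\pi\phi^2$ and $I_1=\pi\Gamma$, and let $I_2$ be the left side of (1.10). We have $t\,\partial_t\pi=-\pi D$ and $t\,\partial_t\phi=D\phi$. Hence
$$-t\,\partial_tI_0=I_1,\qquad -t\,\partial_tI_1\ge I_2\ge0 .$$
Since $0\le I_0\le1$ and $I_1$ decreases, $I_1(3t_1)\le1$. Therefore $\int_{3t_1}^{9t_1}I_2\,dt/t\le1$, and $I_2\le1$ somewhere in this interval. $\square$

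Let $Y^\eta$ be the state at time $\log2$ of the chain with generator $U_1$ started at $\eta$. Write $\mu^{(j)}=(\mu_j,\mu_{j+1},\dots)$.

**Proposition 1.4.** a) $\mathbb P(Y^\eta_j>84\eta_j)\le3^{-\eta_j}$ *for $j\le l(\eta)$.*

b) *Let $\mu$ have the law $T_t(\lambda,\cdot)$. Then $\mathbb E|\mu^{(j)}|\le t|\lambda^{(j)}|$. If $t\le10^{-7}$ and $\lambda_j\le168m$, then $\mathbb P(\mu_j\ge m)\le10^{-m}$.*

*Proof.* By the product formula for $h$, the first $j-1$ rows decrease the rates $u$ and increase the rates $d$ of the remaining rows. Suppose that $f\ge0$ increases with the diagram, and put $f^{(j)}(\mu)=f(\mu^{(j)})$. Then $U_1f^{(j)}\le(U_1f)^{(j)}$ and $Df^{(j)}\le(Df)^{(j)}$. The usual supermartingale argument gives
$$\mathbb Ef^{(j)}(Y^\eta)\le2^mf^{(j)}(\eta)\ \text{ if } U_1f=mf,\qquad \mathbb Ef^{(j)}(\mu)\le t^mf^{(j)}(\lambda)\ \text{ if } Df=-mf.$$

Recall that $1+2\sum_{m\ge1}P_{(m)}(x)z^m=\prod_i\frac{1+x_iz}{1-x_iz}$. So $P_{(m)}$ is increasing. For a strict partition $x$ with $x_1\le L$ and for $0<z\le1/(2L)$,
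$$x_1^m\le P_{(m)}(x)\le z^{-m}e^{3zL^2}.\tag{1.11}$$

a) Let $L=\eta_j$. Write $\phi(x)=x(x+1)\cdots(x+L-1)=\sum s_mx^m$ and put $f=\sum s_mP_{(m)}$. Since $x\Delta\phi=L\phi$, formulas (1.1) and (1.7) give $U_1f=Lf$. By (1.11) with $z=1/(2L)$, we have $f(x)\ge x_1^L$ and $f(\eta^{(j)})\le e^{3L/2}(3L)^L\le(14L)^L$. Now apply Markov's inequality.

b) Take $f=P^*_{(m)}$. The case $m=1$ gives the first claim. If $x_1\ge m$, then $f(x)\ge f((m))=m!$. Use $f\le P_{(m)}$ and (1.11) with $L=168m$ and $z=m/(2L^2)$. The probability in question is then at most $(2e^{5/2}168^2\,t)^m\le10^{-m}$. $\square$

The next proposition compares the rates $u$ with the rates of the time reversal of the chain $T_t$.

**Proposition 1.5.** *Let $\pi=T_t(\lambda,\cdot)$ with $t\le10^{-7}$. There is a set $B$ of edges such that*
$$\sum_{(\mu,\nu)\in B}\pi(\mu)\,c^3\le C,\qquad\text{and}\qquad \pi(\mu)\,u\le\frac4t\,\pi(\nu)\,d\quad\text{for }(\mu,\nu)\notin B.$$

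*Proof.* We may assume that $\mu\subset\lambda$ and $c\ge1$. Put $(\mu,\nu)$ in $B$ if some $j$ satisfies $\mu_j\ge c/2$ and $\lambda_j<168\mu_j$. For a given value $m=\mu_j$ there are at most $168m$ possible indices $j$. The edges starting at $\mu$ have distinct contents, and here $c\le2m$. By Proposition 1.4 b), the first sum is at most $\sum_m168m\cdot10^{-m}(2m)^4$.

Let $(\mu,\nu)\notin B$. Let $\bar\mu$ consist of the parts of $\mu$ that are at least $c/2$, and let $\bar\nu$ consist of the same rows of $\nu$. Then $\bar\mu\nearrow\bar\nu$, and
$$u\le u(\bar\mu,\bar\nu)\prod_{1\le b<c/2}\frac{c+1-b}{c-b}\le2\,u(\bar\mu,\bar\nu).$$
Also $84\bar\nu_j\le168\mu_j\le\lambda_j$ for all rows of $\bar\nu$. So $\mathbb P(Y^{\bar\nu}\subset\lambda)\ge1/2$, by Proposition 1.4 a).

Let $\bar\mu\subset\eta\subset\lambda$ and $l(\eta)=l(\bar\mu)$. Apply (1.4) to the diagram formed by $\eta$ and the remaining parts of $\mu$. We obtain
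$$F_{\lambda/\nu}\,F_{\eta/\bar\mu}\ge F_{\lambda/\mu}\,F_{\eta/\bar\nu};\tag{1.12}$$
this is trivial if $\eta\not\supset\bar\nu$.

The size of the chain with generator $U_1$ is a Yule process. Thus $|Y^\kappa|=m$ with probability $\binom{m-1}{|\kappa|-1}2^{-m}$, and
$$\mathbb P(Y^\kappa=\eta)=2^{-|\eta|}F_{\eta/\kappa}\,\Phi_\eta/\Phi_\kappa .$$
Multiply (1.12) by $2^{-|\eta|}\Phi_\eta$ and sum over $\eta$. This gives
$$F_{\lambda/\nu}/F_{\lambda/\mu}\ge u(\bar\mu,\bar\nu)\,\mathbb P(Y^{\bar\nu}\subset\lambda)\ge u/4.$$
Finally, $\pi(\nu)d/\pi(\mu)=\frac t{1-t}F_{\lambda/\nu}/F_{\lambda/\mu}$ by (1.8). $\square$

**Proposition 1.6.** *There is an absolute constant $C_1$ such that, for all $\lambda\in DP$, $r\ge1$ and $|f|\le1$,*
$$|W_rT_{t_1}f(\lambda)|\le\big(C_1\,l(\lambda)\big)^r.$$

*Proof.* Let $l=l(\lambda)\ge1$, and take $t,\pi,\phi$ from Proposition 1.3. Put $g_r=(\omega-1)^r\nabla\phi$. By Proposition 1.2,
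$$W_rT_{t_1}f(\lambda)=t^r\,\pi\,\mathsf dg_r .$$
Only diagrams of length at most $l$ occur. For functions on the edges between such diagrams, we use the supremum norm and the norms
$$\|g\|_{\mathsf d}^2=\sum_{(\mu,\nu)}\pi(\nu)\,d\,(c+l)\,g^2,\qquad \|g\|_{\mathsf u}^2=\sum_{(\mu,\nu)}\pi(\mu)\,u\,(c+l)\,g^2 .$$
The Cauchy–Schwarz inequality and Proposition 1.1 c) give
$$|\pi\,\mathsf dg|\le\sqrt l\,\|g\|_{\mathsf d},\qquad|\pi\,\mathsf ug|\le\sqrt l\,\|g\|_{\mathsf u}.\tag{1.13}$$
Since $u(c+l)\le2lc^3$, Proposition 1.5 gives
$$\|g\|_{\mathsf u}\le C\|g\|_{\mathsf d}+C\sqrt l\,\|g\|_\infty.\tag{1.14}$$

Next we claim that
$$\|\omega g\|_\infty\le2l\|g\|_\infty,\qquad\|\omega g\|_{\mathsf d}\le3l\|g\|_{\mathsf u}.\tag{1.15}$$
The first inequality follows from $|a'-a|\ge c'$ and Proposition 1.1 c). For the second, apply Cauchy–Schwarz to the sum defining $\omega g(e)$. It then suffices to check, at each vertex $\mu$, that
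$$\sum_{e,e'}\frac{4\,d\,u'}{(a'-a)^2}\cdot\frac{c+l}{c'+l}\le\sum_{e,e'}\frac{8\,d\,u'}{a+a'}\le8l^2 .$$
Here the first step uses $(c+l)/(c'+l)\le2|c-c'|$ and $(c+c'+1)^2\ge a+a'$. The second uses Proposition 1.1 d) and c).

Now we estimate $g_1$. Write $\delta=\nabla\phi(e')-\nabla\phi(e)$, so that $|\delta|\le4$. Since $\omega1=1$, Proposition 1.1 d) gives
$$g_1(e)^2=\Big(\sum_{e'}\frac{2u'\delta}{a'-a}\Big)^2\le\sum_{e'}u'\epsilon\,\delta^2\cdot\sum_{e'}\frac{2u'}{a+a'}\le\frac{2l}{c+l}\sum_{e'}u'\epsilon\,\delta^2.$$
Hence $\|g_1\|_{\mathsf d}^2\le2l\sum\pi(\mu)\,d\,u'\epsilon\,\delta^2$. In this sum, the terms with $e'\notin B$ contribute at most $4/t_1$, by Proposition 1.5 and (1.10). By (1.9), an edge $e'\in B$ contributes at most $16\pi(\mu)u'd'\le32\pi(\mu)c'^{\,3}$. Therefore
$$\|g_1\|_{\mathsf d}\le C\sqrt l .$$
With (1.13), this settles the case $r=1$.

By (1.15), $\|g_r\|_\infty\le2(3l)^r$ and $\|g_{r+1}\|_{\mathsf d}\le3l\|g_r\|_{\mathsf u}+\|g_r\|_{\mathsf d}$. Using (1.14), we obtain by induction
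$$\|g_r\|_{\mathsf d}+\|g_r\|_{\mathsf u}\le C^r\,l^{\,r+1/2}\qquad(r\ge1).$$
For $r\ge2$ we have $\mathsf dg_r=(\mathsf u-\mathsf d)g_{r-1}$. So (1.13) yields $|\pi\,\mathsf dg_r|\le C^{r-1}l^{\,r}$. $\square$

We can now prove the main theorem.

**Theorem 1.7.** *There is an absolute constant $C$ such that, for all $\lambda\in DP_n$, $1\le k\le n$ and $j\ge0$,*
$$\sum_{\mu\in DP_k}g_\mu\left|\frac{g_{\lambda/\mu}}{g_\lambda}-P_\mu\Big(\frac\lambda n\Big)\right|\le C\,\frac kn\left(j+\sqrt{\frac kn\sum_{i>j}\lambda_i}\right).$$
*The choices $j=0$ and $j=l(\lambda)$ give (0.1).*

*Proof.* The left side is $\|R_k^\lambda-M_k^\lambda\|\le2$, and the bracket on the right is at least $1$. So we may assume that $p=2k/(nt_1)\le1/2$. Define $\theta$ by $p=1-e^{-\theta}$; then $\theta\le2p$.

*Step 1: an interpolating kernel.* For $0<\tau\le\theta$, let $G_\tau(z)=(e^{\tau z}-1)/(e^\tau-1)$. Given $\kappa\in DP$, take independent random variables $X_1,\dots,X_{l(\kappa)}$ with generating functions $G_\tau^{\kappa_i}$. Put
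$$K_\tau f(\kappa)=\mathbb E[h(X)f(X)]/h(\kappa),\qquad K_0=1 .$$
Since $(e^z-1)^j/j!=\sum_mS(m,j)z^m/m!$, this kernel preserves the length and has the entries
$$K_\tau(\kappa,\mu)=\frac{F_\mu}{F_\kappa}\,\frac{\tau^{|\mu|}}{(e^\tau-1)^{|\kappa|}}\det[S(\mu_i,\kappa_j)]\ge0 .$$
By (1.8) and (1.3), the measure $T_pK_\theta(\lambda,\cdot)$ equals
$$\Pi_\theta=\sum_{m\ge0}e^{-n\theta}\frac{(n\theta)^m}{m!}M^\lambda_m .$$
Coherence gives $\Pi_\theta T_s=\Pi_{\theta s}$.

Direct differentiation shows that $\partial_\tau G_\tau=\sum_{r\ge0}b_r(z-1)^{r+1}\partial_zG_\tau$, where
$$b_0=\frac1\tau-\frac1{e^\tau-1},\qquad b_r=\frac{(-1)^{r+1}\tau^r}{(r+1)!\,(e^\tau-1)}\quad(r\ge1).$$
Since $w_rz^x=(z-1)^{r+1}\partial_zz^x$, formula (1.7) gives, for bounded $f$,
$$\partial_\tau K_\tau f=K_\tau\sum_{r\ge0}b_rW_rf .$$
The series converge absolutely, because $|w_r\phi(x)|\le2^{r+1}x\sup|\phi|$ and the $X_i$ have finite means. Taking $f=1$, we see that $K_\tau$ is a Markov kernel.

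*Step 2: integration.* Put $s=s(\tau)=(1-e^{-\tau})/\tau$. Then $\partial_\tau T_s=-b_0W_0T_s$, and therefore
$$\partial_\tau\big(K_\tau T_sT_{t_1}f\big)=K_\tau\sum_{r\ge1}b_rW_rT_{t_1}(T_sf).$$
Let $|f|\le1$. Use Proposition 1.6, the bound $|b_r|\le\tau^{r-1}/(r+1)!$, and the fact that $K_\tau$ preserves the length. We obtain
$$\big|K_\theta T_{s(\theta)}T_{t_1}f-T_{t_1}f\big|(\kappa)\le\min\big(2,\;e^{C_1\theta l(\kappa)}-1\big)\le C\theta\,l(\kappa).$$
Average this over $\kappa$ with the law $T_p(\lambda,\cdot)$. Since $\theta s(\theta)=p$, we find, for $q=pt_1=2k/n$,
$$\|\Pi_q-T_q(\lambda,\cdot)\|\le C\theta\,\mathbb E\,l(\kappa).$$
A strict partition satisfies $l(\kappa)\le j+\sqrt{2|\kappa^{(j+1)}|}$. So Proposition 1.4 b) gives
$$\mathbb E\,l(\kappa)\le j+\Big(2p\sum_{i>j}\lambda_i\Big)^{1/2}.$$

*Step 3: return to a fixed size.* Let $\beta_m=\binom nmq^m(1-q)^{n-m}$. The distance between the laws of the size under $\Pi_q$ and under $T_q(\lambda,\cdot)$ is at most $\|\Pi_q-T_q(\lambda,\cdot)\|$. Hence
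$$\sum_m\beta_m\|R_m^\lambda-M_m^\lambda\|\le2\,\|\Pi_q-T_q(\lambda,\cdot)\| .$$
By coherence, $\|R_m^\lambda-M_m^\lambda\|$ does not decrease with $m$. By Chebyshev's inequality, $\sum_{m\ge k}\beta_m\ge1/2$. Thus $\|R_k^\lambda-M_k^\lambda\|\le4\|\Pi_q-T_q(\lambda,\cdot)\|$, which proves the theorem. $\square$

**Remark 1.8.** The inequality $P_\mu^*(\lambda)\le P_\mu(\lambda)$ alone gives $\|R_k^\lambda-M_k^\lambda\|\le k(k-1)/n$. This is the analogue of the classical bound in [11], and it covers $k=o(n^{1/2})$. Theorem 1.7 shows that for $k=o(n^{2/3})$ and arbitrary $\lambda$,
$$g_{\lambda/\mu}=(1+o(1))\,g_\lambda P_\mu(\lambda/n)$$
outside a set of diagrams $\mu$ of measure $o(1)$ under both $R_k^\lambda$ and $M_k^\lambda$.

## §2. Approximation of characters of the spin-symmetric groups

We recall some facts from [1, §2]. A partition $\lambda\in DP_n$ labels one or two irreducible spin characters of the double cover $\widetilde S(n)$ of $S(n)$. Let $\xi^\lambda$ be the normalized character in the first case, and the half-sum of the two normalized characters in the second. The two characters agree on $\widetilde S(n-2)$. If $\operatorname{Res}_k$ denotes restriction to $\widetilde S(k)$, then
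$$\operatorname{Res}_k\xi^\lambda=\sum_\mu R_k^\lambda(\mu)\,\xi^\mu .$$
It follows that every normalized spin character of $\widetilde S(\infty)$ has restrictions of the form $\sum_\mu\mathcal M_k(\mu)\xi^\mu$, with coherent measures $\mathcal M_k$. For Nazarov's indecomposable character $\psi_\gamma$ with $\gamma=\lambda/n$, these measures are $M_k^\lambda$; see the proof of Theorem 2.3 in [1].

Give a function on $\widetilde S(k)$ its norm as a linear functional on the group $C^*$-algebra. This norm dominates the supremum norm. The $\xi^\mu$ are states with orthogonal central supports, so $\|\sum b_\mu\xi^\mu\|=\sum|b_\mu|$. Theorem 1.7 therefore gives the following uniform version of Nazarov's limit theorem.

**Theorem 2.1.** *Let $\xi$ be a normalized irreducible spin character of $\widetilde S(n)$ labelled by $\lambda$, and let $k\le n-2$. Then*
$$\|\operatorname{Res}_k\xi-\operatorname{Res}_k\psi_{\lambda/n}\|\le C\,\frac kn\min\big(l(\lambda),\sqrt k\big).$$

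We turn to optimality. Call a function $f$ on $DP_k$ *monotone* if, for every $\mu\in DP_{k-1}$, the value $f(\nu)$ is a nondecreasing function of the content of the edge $(\mu,\nu)$. Let $\sigma_N=(N,N-1,\dots,1)$.

**Proposition 2.2.** *If $f$ is monotone on $DP_k$ and $n\ge k$, then $\lambda\mapsto R_k^\lambda f$ is monotone on $DP_n$. A monotone function on $DP_{N(N+1)/2}$ attains its minimum at $\sigma_N$.*

*Proof.* It suffices to take $n=k+1$. By (1.9),
$$n\,R^\nu_kf=nf(\mu)+\sum_ed\,(1-\epsilon)\big(f(\tilde\mu)-f(\mu)\big).$$
Fix $\mu$ and $e$, and let $c'$ vary. For $c'>c$, the factors $1-\epsilon$ and $f(\tilde\mu)-f(\mu)$ are nonnegative and nondecreasing. For $c'<c$, the first factor is nonnegative and nonincreasing, and the second is nonpositive and nondecreasing. So each summand is nondecreasing in $c'$.

If $|\lambda|=N(N+1)/2$ and $\lambda\ne\sigma_N$, then at least two numbers in $\{1,\dots,\lambda_1\}$ are not parts of $\lambda$. Let $b$ be the smallest of them and $b'$ the largest. Move the removable square of content $b'$ to the addable position of content $b-1$. This does not increase a monotone function, and it decreases the sum of the contents. Repeating the move, we arrive at $\sigma_N$. $\square$

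**Theorem 2.3.** *There is an absolute constant $c_0>0$ with the following property. For all $3\le k\le n$ there is $\lambda\in DP_n$ such that every infinite coherent sequence $(\mathcal M_m)$ satisfies*
$$\|R_k^\lambda-\mathcal M_k\|\ge c_0\min\big(1,\,k^{3/2}/n\big).$$
*Consequently, the largest distance from $\operatorname{Res}_k\xi^\lambda$, $\lambda\in DP_n$, to the restrictions of the normalized spin characters of $\widetilde S(\infty)$ has the exact order $\min(1,k^{3/2}/n)$.*

*Proof.* The Plancherel measures $\mathrm{Pl}_k(\mu)=2^{k-l(\mu)}g_\mu^2/k!$ are coherent. The corresponding growth process moves from $\mu$ along an edge with $c'\ge1$ with probability $2u'/a'$. Expanding (1.5) with $r=1$ at $v=\infty$, we find
$$\mathbb E[a'\mid\mu]=2|\mu|,\qquad\mathbb E[a'^{\,2}\mid\mu]=2\sum_i\mu_i^3+2|\mu|^2.\tag{2.1}$$

*Step 1: reduction to the Plancherel measure.* Let $n'=N(N+1)/2\ge k$. Then
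$$R_k^{\sigma_N}=\rho\cdot\mathrm{Pl}_k,\qquad\rho(\mu)=\frac{n'^{\,k}}{(n'\downharpoonright k)}\prod_{\square\in\mu}\Big(1-\frac{a(\square)}{2n'}\Big).\tag{2.2}$$
This is a degenerate case of Borodin's measures [20]. To check it, note that the right side satisfies the coherence relation, by (2.1), and that for $k=n'$ it vanishes off $\sigma_N$.

The function $f=\operatorname{sgn}(1-\rho)$ is monotone. For any $N'$ with $|\sigma_{N'}|\ge k$, the measure $\mathcal M_k$ is a mixture of the measures $R^\nu_k$ with $|\nu|=|\sigma_{N'}|$. So $\mathcal M_kf\ge R_k^{\sigma_{N'}}f$, by Proposition 2.2. Letting $N'\to\infty$ and using (2.2), we get $\mathcal M_kf\ge\mathrm{Pl}_kf$.

If $n'\ge n$, then $R_k^{\sigma_N}$ is a mixture of the measures $R_k^\lambda$ with $\lambda\in DP_n$. One of them satisfies $R^\lambda_kf\le R_k^{\sigma_N}f$. For this $\lambda$,
$$\|R_k^\lambda-\mathcal M_k\|\ge\mathrm{Pl}_kf-R_k^{\sigma_N}f=\mathbb E|\rho-1|.\tag{2.3}$$
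Here and below, expectations refer to $\mathrm{Pl}_k$.

*Step 2: fluctuations.* By (2.1), the quantity $Z=\sum_{\square\in\mu}a(\square)-k(k-1)$ is a martingale in $k$. Since $\sum_\square a(\square)=\frac13\sum_i(\mu_i^3-\mu_i)$, the same formulas give
$$\mathbb EZ=0,\qquad\mathbb EZ^2=\tfrac43k(k-1)(k-2),\qquad\mathbb E\sum_\square a(\square)^2\le3k^3 .$$
By (1.2) and coherence,
$$\mathbb P(\mu_1\ge m)\le\frac{\mathbb EP^*_{(m)}(\mu)}{m!}=\frac{(k\downharpoonright m)\,\mathrm{Pl}_m((m))}{m!}\le\frac{(2k)^m}{m!^2}.$$
Hence $\mathbb E\mu_1^8\le Ck^4$. The increments of $Z$ are at most $\mu_1^2+2k$ in absolute value, so Burkholder's inequality gives $\mathbb EZ^4\le Ck^6$. By the Hölder and Paley–Zygmund inequalities, there is an absolute $b\in(0,1/4]$ such that each of the events $Z\ge bk^{3/2}$ and $Z\le-bk^{3/2}$ has probability at least $2b$.

*Step 3: conclusion.* Choose the least $N$ with $n'\ge\max(n,2k^{3/2}/b^2)$, and put $\delta=k^{3/2}/n'$. Then
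$$\tfrac12\min\big(k^{3/2}/n,\;b^2/2\big)\le\delta\le b^2/2 .$$
Outside an event of probability at most $b$, we have $\sum a(\square)^2\le3k^3/b$. There all $a(\square)\le n'$, and
$$\log\rho=\text{const}-\frac Z{2n'}-\vartheta,\qquad0\le\vartheta\le\frac{3\delta^2}{4b}\le\frac{b\delta}2 .$$
So there are two events, each of probability at least $b$, on which the values of $\log\rho$ are separated by at least $b\delta/2$. On one of them, $|\log\rho|\ge b\delta/4$. Hence $\mathbb E|\rho-1|\ge b^2\delta/8$, and (2.3) completes the proof. $\square$

Finally, we show that the factor $l(\lambda)$ in (0.1) cannot be replaced by $o(l(\lambda))$.

**Proposition 2.4.** *Fix $l\ge2$ and $0<t<1$. Let $\lambda=(L+l,\dots,L+1)$, $n=|\lambda|$ and $k=\lfloor tn\rfloor$. As $L\to\infty$, the distance $\|R_k^\lambda-M_k^\lambda\|$ tends to the $L^1$-distance between the laws of $\chi^2_{l^2-1}$ and $(1-t)\chi^2_{l^2-1}$. This limit has the order $\min(1,lt)$.*

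*Proof.* Let $V$ be the Vandermonde product, $m=l(l-1)/2$ and $J=\prod_{j<l}j!$. For $l(\mu)=l$, formula (1.1) gives
$$M_k^\lambda(\mu)=\frac{h(\mu)}{h(\lambda)}\,\frac{k!\,\det[\lambda_i^{\mu_j}]}{n^k\prod\mu_j!},\qquad R_k^\lambda(\mu)=\frac{h(\mu)}{h(\lambda)}\binom nk^{-1}\det\Big[\binom{\lambda_i}{\mu_j}\Big].$$
Put $\mu_j=k/l+y_j\sqrt{k/l}$, with $y$ bounded. Then
$$\frac{h(\mu)}{h(\lambda)}\sim\frac{V(\mu)}{Jt^m},\qquad\det[\lambda_i^{\mu_j}]\sim\Big(\frac nl\Big)^k\frac{V(\mu)}{L^m},$$
$$\det\Big[\binom{\lambda_i}{\mu_j}\Big]=V(\mu)\prod_j\binom{\lambda_1}{\mu_j}\prod_i\frac{\lambda_i!}{\lambda_1!}.$$
Apply the local limit theorems for the multinomial and hypergeometric laws. The two measures converge locally to the densities $J^{-1}s^{-m}V(y)^2\varphi_s(y)$, with $s=1$ and $s=1-t$ respectively. Here $y_1>\dots>y_l$, and $\varphi_s$ is the Gaussian density of variance $s$ on the hyperplane $\sum y_j=0$.

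Both densities have total mass one, by Mehta's integral, so Scheffé's lemma applies. Their ratio depends only on $|y|^2$, which has the law of $s\chi^2_{l^2-1}$. $\square$
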